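\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conv}[theorem]{Convention}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\Bl}{\operatorname{Bl}}
\newcommand{\Cox}{\operatorname{Cox}}
\newcommand{\Cl}{\operatorname{Cl}}
\newcommand{\Pic}{\operatorname{Pic}}
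\newcommand{\Fl}{\operatorname{Fl}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\title[Blown-up higher-dimensional Losev-Manin spaces]{Blown-up higher-dimensional Losev-Manin spaces and their Cox rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The higher-dimensional Losev-Manin space $T_{d,n}^{LM}$ is a toric moduli space of one heavy and $n-1$ light points in $\mathbb{A}^d$. Gallardo, Gonz\'alez Anaya, Gonz\'alez and Routis proved that its blow-up along the locus where all light points coincide is not a Mori dream space for $n\geq 9$. We decide the question for every $d$ and $n$. The blow-up is a Mori dream space if and only if it is log Fano, and this happens exactly when $n\leq 5$ or $(d,n)=(1,6)$. In particular, the sharp bound on the number of points depends on the dimension.
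\end{abstract}

\maketitle

\section{Introduction}

A single blow-up of a toric variety can destroy the finite generation of its Cox ring, that is, the property of being a Mori dream space (MDS) in the sense of Hu and Keel \cite{HK}. The most studied example is the blow-up of the Losev-Manin space $\overline{M}_{0,m}^{LM}$ \cite{LM} at the identity $e$ of its torus. It is not a MDS for $m\geq 134$ by Castravet and Tevelev \cite{CT}, and this bound was lowered to $13$ in \cite{GK} and to $10$ in \cite{HKL}.

This article is about the analogous blow-up for points in any dimension. Gallardo and Routis \cite{GR} constructed weighted versions $T^{\mathcal{A}}_{d,n}$ of the Chen-Gibney-Krashen space $T_{d,n}$ \cite{CGK}, which compactifies configurations of $n$ points in $\mathbb{A}^d$ modulo translation and scaling. With one heavy and $n-1$ light points one gets a smooth toric variety $T_{d,n}^{LM}$. Let $\delta\subset T_{d,n}^{LM}$ be the locus where all the light points coincide, and set
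\[
X_{d,n}:=\Bl_{\delta}T_{d,n}^{LM},\qquad\text{so that}\qquad X_{1,n}=\Bl_e\overline{M}_{0,n+1}^{LM}.
\]
Gallardo, Gonz\'alez Anaya, Gonz\'alez and Routis showed in \cite[Theorem~1.1.(ii)]{GGGR} that $X_{d,n}$ is not a MDS for $n\geq 9$. Our main result is the optimal form of that statement.

\begin{theorem}\label{thm:main}
Let $d\geq 1$ and $n\geq 3$. The variety $X_{d,n}$ satisfies the following:
\begin{enumerate}[(i)]
\item It is log Fano, and hence a Mori dream space, if $n\leq 5$ or $(d,n)=(1,6)$.
\item It is not a Mori dream space if $d\geq 2$ and $n\geq 6$.
\item It is not a Mori dream space if $d=1$ and $n\geq 7$.
\end{enumerate}
\end{theorem}

Parts (i), (ii) and (iii) are proved in Sections~\ref{sec:Fano}, \ref{sec:six} and \ref{sec:seven}. Section~\ref{sec:background} contains preliminaries, and Section~\ref{sec:K3} introduces a K3 surface used in both negative results. We now compare the theorem with earlier work and outline the arguments.

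The best previous bound comes from $\overline{M}_{0,n}$. Mullane \cite{Mul} proved that $\overline{M}_{0,n}$ is not a MDS for $n\geq 8$, and Braun \cite{Bra} recently settled the case $n=7$. A small modification of $X_{1,n}$ surjects onto $\overline{M}_{0,n}$ by \cite{CT}. Thus part (iii) already follows from Braun's theorem, and the elementary Lemma~\ref{lem:monotone} below extends it to all $d$. We include a short independent proof of (iii). In the positive direction, $X_{1,5}$ was known to be log Fano; see \cite[Section~7]{Cas}. We prove (i) by writing down a boundary made of minors of a generic matrix. For $(d,n)=(1,6)$ this boundary is a hyperplane arrangement, and that case may be known to experts.

The main new point is the case $n=6$ of part (ii). It cannot be reduced to $d=1$, because $X_{1,6}$ is log Fano. Instead, we study the divisors on $X_{2,6}$ that are stable under a Borel subgroup of $\GL_2$. Birationally, the quotient by this subgroup is fibered in Hessian quartic surfaces. An involution of these surfaces leads to a second fibration, whose generic fiber is a double cover of a plane containing three conics with a common point. After blowing up their nine other intersection points, the conics form a curve of arithmetic genus one, and a line bundle of infinite order on this curve obstructs finite generation. Obstructions of this kind go back to Nagata; see \cite{Tot,CLTU}. The Hessian quartics are fibers of a residue map, and the use of residue maps to study effective cones is due to Mullane \cite{Mul}.

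Theorem~\ref{thm:main} also applies to other spaces from \cite{GR}, including the toric compactification $\overline{P}^{LM}_{d,n+d}$ of the moduli space of $n+d$ points in $\PP^d$.

\begin{corollary}\label{cor:main}
Let $n\geq 3$. The Cox ring of $\Bl_e\overline{P}^{LM}_{d,n+d}$ is finitely generated if and only if $n\leq 5$ or $(d,n)=(1,6)$. For all other $(d,n)$, no space $T^{\mathcal{A}}_{d,n}$ with $\mathcal{A}=(a_1,\dots,a_{n-1},1)$ and $a_1+\dots+a_{n-1}>1$ is a Mori dream space.
\end{corollary}

\begin{conv}
The ground field is $\CC$, except that generic fibers are varieties over the function field of the base. A smooth projective variety $X$ is \emph{log Fano} if there is a klt pair $(X,\Delta)$ with $-(K_X+\Delta)$ ample. Such a variety is a MDS by \cite[Corollary~1.3.2]{BCHM}. The space $\PP(V)$ parameterizes lines in $V$.
\end{conv}

\tableofcontents

\section{Background}\label{sec:background}

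In this section we describe the Cox ring of $X_{d,n}$ and give a necessary condition for its finite generation.

\subsection{The Cox ring of $X_{d,n}$}
Put $N=n-1$. Place the heavy point at the origin and let $x_1,\dots,x_N\in\CC^d$ be the light points. Consider the linear subspaces
\[
\Lambda_I=\{x_i=0\text{ for all }i\in I\}\quad(\emptyset\neq I\subsetneq\{1,\dots,N\}),\qquad \Lambda_\delta=\{x_1=\dots=x_N\}
\]
of $(\CC^d)^N$, and let $\mathcal{L}_{d,n}$ be the set of those having codimension at least two. By \cite[Sections~2.1 and 4.3]{GGGR}, the variety $X_{d,n}$ is smooth and projective, and it has a birational morphism to $\PP^{dN-1}$ whose exceptional divisors correspond to the orders of vanishing $\ord_\Lambda$ with $\Lambda\in\mathcal{L}_{d,n}$. Therefore
\begin{equation}\label{eq:cox}
\Cox(X_{d,n})=\bigoplus_{m\in\ZZ^{\mathcal{L}_{d,n}}}\left\{f\in\CC[(\CC^d)^N]\ \middle|\ \ord_\Lambda f\geq m_\Lambda\text{ for all }\Lambda\right\}t^m .
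\end{equation}

\begin{lemma}\label{lem:monotone}
If $X_{d+1,n}$ or $X_{d,n+1}$ is a MDS, then so is $X_{d,n}$.
\end{lemma}

\begin{proof}
Let $j$ be the linear embedding of $(\CC^d)^N$ that appends a zero coordinate to each point in the first case, and repeats the point $x_N$ in the second. Let $p$ be the coordinate projection with $p\circ j=\mathrm{id}$. To $\Lambda\in\mathcal{L}_{d,n}$ assign the subspace $\widetilde\Lambda$ of the larger space with the same label, except that in the second case we add $N+1$ to $I$ when $N\in I$. Then $j(\Lambda)\subseteq\widetilde\Lambda$ and $p(\widetilde\Lambda)\subseteq\Lambda$. Hence $ft^m\mapsto (j^*f)\prod_\Lambda t_\Lambda^{m_{\widetilde\Lambda}}$ is a homomorphism from the larger Cox ring to $\Cox(X_{d,n})$, and $p^*$ provides a right inverse. So $\Cox(X_{d,n})$ is a quotient of a finitely generated algebra.
\end{proof}

\subsection{Visible valuations}
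The group $\GL_d$ acts on $X=X_{d,n}$ and on the ring \eqref{eq:cox}. Fix a Borel subgroup $B$ and let $L=\CC(X)^B$. If $d=1$, then $L=\CC(X)$.

\begin{definition}
A discrete valuation of $L$ is \emph{visible} if it is equivalent to the restriction of $\ord_D$ for some $B$-stable prime divisor $D\subset X$. If $L$ is finite over a subfield $L'$, a discrete valuation of $L'$ is \emph{visible} if all its extensions to $L$ are. We use the same word for a prime divisor whose valuation is visible.
\end{definition}

\begin{lemma}\label{lem:criterion}
Let $S^\circ$ be a normal variety over a field $K\supseteq\CC$ such that $L$ is a finite extension of $K(S^\circ)$. Suppose that every prime divisor of $S^\circ$ is visible. If $X$ is a MDS, then the cone spanned by the effective divisors in $\Cl(S^\circ)_\QQ$ is finitely generated.
\end{lemma}

\begin{proof}
Pushforward under a finite surjective morphism maps the effective cone onto the effective cone. We may thus replace $S^\circ$ by its normalization in $L$.

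When a reductive group acts rationally on a finitely generated algebra, the invariants of a maximal unipotent subgroup are finitely generated \cite[Theorem~9.4]{Gro}. So there are homogeneous $B$-eigenvectors in $\Cox(X)$, with divisors $D_1,\dots,D_s$, such that every homogeneous $B$-eigenvector is a polynomial in them. The section defining a $B$-stable prime divisor $D$ then has the same degree and weight as some monomial in these generators. Taking the quotient of the two, we obtain
\begin{equation}\label{eq:equiv}
D+\dv f=\textstyle\sum_j a_jD_j\qquad\text{with } f\in L\text{ and }a_j\geq 0.
\end{equation}

For each prime divisor $\Gamma\subset S^\circ$ choose a $B$-stable prime divisor $D_\Gamma$ with $\ord_{D_\Gamma}|_L=e_\Gamma\ord_\Gamma$, where $e_\Gamma>0$. The $D_\Gamma$ are distinct. Let $\pi$ be the linear map on divisors that sends $D_\Gamma$ to $\Gamma/e_\Gamma$ and all other prime divisors of $X$ to zero. It preserves effectivity, and $\pi(\dv_Xf)=\dv_{S^\circ}f$ for $f\in L$. Applying $\pi$ to \eqref{eq:equiv} with $D=D_\Gamma$ shows that the $\pi(D_j)$ generate the effective cone.
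\end{proof}

\section{Blown-up Losev-Manin spaces as log Fano varieties}\label{sec:Fano}

In this section we prove Theorem~\ref{thm:main}.(i). Let $u=(u_1,\dots,u_N)$ be an ordered basis of the space of linear combinations of the symbols $x_1,\dots,x_N$. Regarding each $u_j$ as a column vector, we get a $d\times N$ matrix whose entries are homogeneous coordinates on $\PP^{dN-1}$. Each of its $d+N-1$ diagonals is the main diagonal of a square submatrix. Let $\Delta_u$ be the divisor of the product of these $d+N-1$ minors. It has degree $dN$, so it is anticanonical. This product and its degeneration are familiar from the theory of Frobenius splitting; see \cite{Knu}.

For one of these minors, with set of columns $J$, let $U_J$ be the span of the $u_j$ with $j\in J$. Below, sums over $J$ run over the $d+N-1$ minors.

\begin{lemma}\label{lem:minors}
The pair $(\PP^{dN-1},\Delta_u)$ is log canonical. If $\Lambda$ is defined by the vanishing of a space $W$ of linear combinations of the $x_i$, then the log discrepancy of $\ord_\Lambda$ is at most
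\[
d\dim W-\sum_J\dim(W\cap U_J).
\]
\end{lemma}

\begin{proof}
Give the entry in position $(a,j)$ the weight $aj$. By the rearrangement inequality, the diagonal term of a minor is its unique term of largest weight. So a one-parameter subgroup degenerates $\Delta_u$ to the union of the coordinate hyperplanes, and the first claim follows from the semicontinuity of log canonical thresholds \cite{DK}. For the second claim, $\Lambda$ has codimension $d\dim W$, and column operations show that the minor with columns $J$ vanishes along $\Lambda$ to order at least $\dim(W\cap U_J)$.
\end{proof}

\begin{theorem}[Theorem~\ref{thm:main}.(i)]
If $n\leq 5$ or $(d,n)=(1,6)$, then $X_{d,n}$ is log Fano.
\end{theorem}

\begin{proof}
Choose the basis $u$ as follows:
\[
\begin{array}{ll}
N=2: & (x_1,\ x_2),\\
N=3: & (x_1-x_2,\ x_2,\ x_3),\\
N=4: & (x_1-x_2,\ x_2,\ x_3,\ x_3-x_4),\\
N=5,\ d=1:\quad & (x_1-x_5,\ x_2-x_5,\ x_3-x_5,\ x_4,\ x_5).
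\end{array}
\]
The sets $J$ are intervals with $\sum_J|J|=dN$. Each of $\{1\}$ and $\{N\}$ occurs once, and for $d=1$ the sets $J$ are the $N$ singletons. In every case, exactly $N-2$ of the $U_J$ are lines spanned by a difference $x_i-x_j$, and the other $d+1$ are spanned by some of the $x_i$.

Let $\Delta_1$ be the average of $\Delta_u$ over all permutations of the $x_i$. It is log canonical. By Lemma~\ref{lem:minors}, its log discrepancy along $\Lambda_\delta$ is at most $d(N-1)-(dN-d-1)=1$. Its log discrepancy along $\Lambda_I$, with $|I|=j$, is at most
\[
dj-\bigl(dN-(N-2)\bigr)\frac{j}{N}-(N-2)\frac{j(j-1)}{N(N-1)}=\frac{(N-2)\,j\,(N-j)}{N(N-1)}\leq\frac{9}{10}.
\]
Let $\Delta_2$ be the divisor associated with the basis $(x_1-x_N,\dots,x_{N-1}-x_N,x_N)$. The last column occurs in $d$ minors, so the log discrepancy of $\Delta_2$ along $\Lambda_\delta$ is at most $0$.

Put $\Delta=(1-\eta)\bigl((1-\varepsilon)\Delta_1+\varepsilon\Delta_2\bigr)$ with rational numbers $0<\eta\ll\varepsilon\ll1$. Then $(\PP^{dN-1},\Delta)$ is klt, $-(K_{\PP^{dN-1}}+\Delta)$ is ample, and all exceptional divisors of $X=X_{d,n}\to\PP^{dN-1}$ have log discrepancy less than $1$. The crepant pullback $(X,\Delta_X)$ is therefore a klt pair with $\Delta_X$ effective and $-(K_X+\Delta_X)$ big and nef. By Kodaira's lemma, $X$ is log Fano.
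\end{proof}

\section{Hessian quartic surfaces and the variety \texorpdfstring{$X_{1,6}$}{X1,6}}\label{sec:K3}

In this section we relate a family of K3 surfaces to $X_{1,6}$. From now on, letters such as $r,x,y,z$ denote vectors with five coordinates, which are multiplied and divided coordinatewise. We write
\[
\one=(1,1,1,1,1),\qquad \tr y=\sum_i y_i,\qquad H=\{y\mid \tr y=0\},\qquad x'_i=\prod_{j\neq i}(x_i-x_j),
\]
and $\perp$ refers to the pairing $\tr(xy)$. We use Lagrange interpolation in the following form.
\begin{enumerate}[label=(L)]
\item Suppose that $x$ has distinct coordinates and $0\leq k\leq 3$. The vectors orthogonal to $\one,x,\dots,x^k$ are exactly the vectors $y=h(x)/x'$, where $h$ is a polynomial of degree at most $3-k$. Moreover, $\tr(yx^{k+1})$ is the coefficient of degree $3-k$ of $h$.
\end{enumerate}

\subsection{The quartics and their involution}
For $r\in H$ with nonzero coordinates, let
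\[
\Sigma_r=\{y\in\PP(H)\mid y_1\cdots y_5\cdot\tr(r^2/y)=0\}.
\]
This is the Hessian of a nodal cubic surface; see \cite{Ros,DvG}. It meets the coordinate planes in the ten lines $y_i=y_j=0$, and along these it is smooth except for ordinary nodes at the ten points $y_i=y_j=y_k=0$. At any other singular point $r^2/y^2$ is proportional to $\one$, so $y=(\pm r_i)$. In particular, $\Sigma_r$ has finitely many singular points and is irreducible.

Let $\PP(H)^\circ$ be the set of $r$ such that $\sum_{i\in I}r_i\neq0$ for all nonempty proper subsets $I$. For such $r$ the only additional singular point is $y=r$. It is an ordinary node, with tangent cone $\{a\in H/\langle r\rangle\mid\tr(a^2/r)=0\}$.

Let $K_0=\CC(\PP(H))$, and let $\Sigma$ be the K3 surface over $K_0$ obtained by blowing up the eleven nodes of the generic quartic $\Sigma_r$. Projection from the node $r$ has degree two, and we denote its covering involution by $\theta$. Since $\Sigma$ is a K3 surface, \emph{$\theta$ is an automorphism of $\Sigma$}.

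We need a formula for $\theta$. Suppose that $y$ has nonzero coordinates and $x=r/y$ has distinct coordinates. The equations $\tr y=\tr r=\tr(r^2/y)=0$ say that $y\perp\one,x,x^2$, so $y=h(x)/x'$ with $\deg h\leq1$. The vector $y\,h(x)$ is a linear combination of $r$ and $y$, and it lies on the quartic because $\tr(x^2/x')=0$. Hence
\begin{equation}\label{eq:theta}
\theta(y)=y\,h(x)=h(x)^2/x'=y^2x'.
\end{equation}
This formula remains regular when one coordinate of $r$ vanishes.

\subsection{A model over $X_{1,6}$}
Let $Y=X_{1,6}$. It is the union of the blow-up of the torus $\TT=(\CC^*)^5/\CC^*$ at $\one$, with exceptional divisor $E$, and of the toric divisors $D_I$ corresponding to the $\Lambda_I$. The maps $z\mapsto z^{\pm1}$ on $\TT$ extend to morphisms $p^{\pm}:Y\to\PP^4$. Under each of them, the ideals of the point $\one$ and of all coordinate subspaces become invertible.

For $z\in Y\setminus E$ put $\Pi(z)=\langle\one,p^+(z),p^-(z)\rangle$. Near $E$ write $z=\one+\varepsilon a$, where $\varepsilon$ is a local equation of $E$. Then $\Pi(z)=\langle\one,a,a^2/z\rangle$, and we use this expression to define $\Pi$ on $E$. Set
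\[
\cK=\{(r,z)\in\PP(H)^\circ\times Y\mid r\perp\Pi(z)\}.
\]

\begin{lemma}\label{lem:K}
We have $\dim\Pi(z)=3$ at every point of $\cK$, so $\cK$ is open in a $\PP^1$-bundle over an open subset of $Y$. The formula $\ell=r/z$ defines a birational morphism from the generic fiber of $\cK\to\PP(H)^\circ$ to $\Sigma$. In particular, the valuation of every prime divisor of $\Sigma$ is that of a prime divisor of $\cK$.
\end{lemma}

\begin{proof}
Suppose that $\dim\Pi(z)\leq2$. If $z\in\TT\setminus\{\one\}$, then the coordinates of $z$ take exactly two values. If $z\in E$, the same holds for $a$. If $z$ lies in the toric boundary, then $p^+(z)$ and $p^-(z)$ have disjoint supports and $\one$ is in their span. In each case $\Pi(z)$ contains the indicator vector of a nonempty proper subset, which is not orthogonal to any $r\in\PP(H)^\circ$. This proves the first claim.

On $\TT$, the equations $\tr(r/z)=\tr(rz)=0$ become $\tr\ell=\tr(r^2/\ell)=0$. So $\ell=r\,p^-(z)$ is a birational morphism from the generic fiber, which is smooth and projective, to the quartic. The ideals of the eleven nodes are the restrictions of those of the point $r$ and of the ten coordinate lines of $\PP^4$. They become invertible, so the morphism lifts to $\Sigma$.
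\end{proof}

Thus $\Sigma$ has two contractions onto the generic quartic. We denote their coordinates by $\ell=r/z$ and $\rho=\theta(\ell)$.

\section{Mori dream space property for six points in the plane}\label{sec:six}

In this section we prove Theorem~\ref{thm:main}.(ii). We first exhibit the field $L$ of $X_{2,6}$ as a quadratic extension of the function field of a projective three-space. Then we change coordinates on that space, and finally we apply Lemma~\ref{lem:criterion} to a surface.

Write the five light points as $(z_i,w_i)$, and let $B$ act by $(z,w)\mapsto(\alpha z,\beta w+\gamma z)$. Then $L$ is the function field of the seven-dimensional variety $\Fl$ of flags $\langle z\rangle\subset\langle z,w\rangle\subset\CC^5$. Every prime divisor of $\Fl$ is visible, as one sees by pulling it back to $\PP^9$.

\subsection{A double cover of projective space}
Put $s=w/z\in\PP(\CC^5/\langle\one\rangle)=\PP^3$. The coordinates $(z,s)$ identify $\TT\times\PP^3$ with an open subset of $\Fl$. Consider the $\PP^2$-bundle over $\cK$ given by
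\[
\cK'=\{(r,z,s)\in\cK\times\PP^3\mid\tr(rs)=0\}.
\]
If $s\notin\Pi(z)$, then $r$ is determined by $(z,s)$. Hence $\cK'\to Y\times\PP^3$ is birational, and $L=\CC(\cK')$. For fixed $r$, giving $s$ is the same as giving the plane
\[
Q=\langle r,rs\rangle=\ell\cdot\langle z,w\rangle,\qquad r\in Q\subset H.
\]
So $L$ is the function field of the $K_0$-variety $\Sigma\times\PP(H/\langle r\rangle)$.

\begin{lemma}\label{lem:constant}
For every prime divisor $\Gamma\subset\Sigma$, the divisor $\Gamma\times\PP(H/\langle r\rangle)$ is visible.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:K}, this divisor is the preimage in $\cK'$ of a prime divisor of $\cK$. In each fiber of $\cK'\to\cK$ the condition $s\in\Pi(z)$ defines a line, and $\cK'\to Y\times\PP^3$ is injective away from these lines. So our divisor maps onto a prime divisor of $Y\times\PP^3$.

We claim that all prime divisors of $Y\times\PP^3$ are visible. Those other than $D_I\times\PP^3$ and $E\times\PP^3$ are divisors of $\Fl$. An element of $L$ is a quotient of two polynomials $F(z,s)$ that are homogeneous of the same degree in $z$, and homogeneous of the same degree $j$ in the differences $s_i-s_1$. Scaling the points $(z_i,w_i)$ with $i\in I$ does not change $s$, so $\ord_{\Lambda_I}F$ is the order of $F$ along $\{z_i=0\text{ for }i\in I\}$. Near a general point of $\Lambda_\delta$, the functions $(z,s)$ are local coordinates and $\Lambda_\delta=\{z,s\in\langle\one\rangle\}$. So $\ord_{\Lambda_\delta}F$ is $j$ plus the order of $F$ along $\{z\in\langle\one\rangle\}$. Therefore $\ord_{\Lambda_I}$ and $\ord_{\Lambda_\delta}$ restrict to the valuations of $D_I\times\PP^3$ and $E\times\PP^3$.
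\end{proof}

We now fix $Q$ instead of $r$. Let $k$ be the function field of the Grassmannian of two-dimensional subspaces of $H$, and let $Q$ be the generic such subspace. In the coordinates $\rho$, the field $L$ is the function field of
\[
F=\{(r,\rho)\in\PP(Q)\times\PP(H)_k\mid \rho_1\cdots\rho_5\neq0,\ \tr(r^2/\rho)=0\}.
\]
It is a quadratic extension of $L'=k(\PP(H))$. Let $U\subset\PP(H)_k$ be the open set where $\rho_1\cdots\rho_5\neq0$ and the quadratic form $r\mapsto\tr(r^2/\rho)$ on $Q$ is nondegenerate. Over $U$, the variety $F$ is a finite \'etale double cover.

\begin{proposition}\label{prop:P3}
The following valuations of $L'$ are visible:
\begin{enumerate}[(a)]
\item the order along any prime divisor of $U$;
\item the order at each of the ten points $\rho_i=\rho_j=\rho_l=0$;
\item the order along each of the ten lines $\rho_i=\rho_j=0$;
\item the order along the line $\PP(Q)$.
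\end{enumerate}
\end{proposition}

\begin{proof}
For (a), let $D$ be a prime divisor of $F$ lying over $U$. We regard $D$ as a six-dimensional complex variety of triples $(Q,r,\rho)$. Since $Q$ is general, $r$ has at most one zero coordinate. Put $x=r/\rho$ and $h(T)=\sum_i\rho_i\prod_{j\neq i}(T-x_j)$. When the $x_i$ are distinct, this is the polynomial of degree at most one with $\rho=h(x)/x'$.

Step 1: Suppose that the $x_i$ are distinct and $h(0)\neq0$ at a general point of $D$. We show that $D$ is a divisor of $\Fl$.

By \eqref{eq:theta}, $\ell=h(x)^2/x'$ has nonzero coordinates. So the birational map to $\Fl$, given by $z=r/\ell$ and $\langle z,w\rangle=Q/\ell$, is regular at this point. The coordinates of $z=x/h(x)$ are distinct, since $h(0)\neq0$.

We claim that $\one,z,z^2,w$ are linearly independent. Otherwise
\[
Q\subset\ell\cdot\langle\one,z,z^2\rangle=\langle\one,x,x^2\rangle/x'.
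\]
By (L), every $b\in Q$ would then satisfy $\tr(rb/\rho)=\tr(xb)=0$, contradicting $\rho\in U$.

The inverse birational map recovers $\ell$ as the vector orthogonal to $\one,z,z^2,w$, and then sets $r=\ell z$, $Q=\ell\cdot\langle z,w\rangle$ and $\rho=\ell^2z'$. By the claim it is regular at the image of our point. Hence $D$ maps birationally onto a divisor of $\Fl$ and is visible.

Step 2: Suppose that $h(0)\prod_{i<j}(x_i-x_j)$ vanishes on $D$. We show that Lemma~\ref{lem:constant} applies.

Let $Z$ be the set of pairs $(r,\rho)$ satisfying this equation and $\tr(r^2/\rho)=0$, where $\rho$ has no zero coordinate and $r$ has at most one. The fibers of $Z$ over $r$ have dimension at most one. Indeed, if $r$ has no zero coordinate, then the conditions $x_i=x_j$ and $h(0)=0$ define planes and the quadric $\tr(\rho^2/r)=0$, and none of these contains the irreducible quartic $\Sigma_r$. If, say, $r_5=0$, then $\tr(r^2/\rho)=0$ is Cayley's irreducible cubic, the conditions $x_i=x_j$ still define planes, and $h(0)=\rho_5x_1x_2x_3x_4\neq0$.

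The planes $Q$ containing $r$ form a $\PP^2$. Therefore $D$ is dense in the preimage of a four-dimensional component of $Z$, and this component dominates the three-dimensional space of the $r$. It defines a prime divisor $\Gamma$ of the generic quartic, hence of $\Sigma$, and $D$ has the same valuation as $\Gamma\times\PP(H/\langle r\rangle)$. This completes the proof of (a).

Step 3: We prove (b), (c) and (d).

In each case we give a prime divisor $\Gamma\subset\Sigma$, described in the coordinates $\rho$. The divisor $\Gamma\times\PP(H/\langle r\rangle)$ is birationally a surface over $k$, fibered over $\PP(Q)$. We check that this surface maps with degree two onto the exceptional divisor of the corresponding blow-up of $\PP(H)_k$. Its valuation then extends the given one with residue degree two. As $[L:L']=2$, it is the only extension, and it is visible by Lemma~\ref{lem:constant}.

For (b), let $\Gamma$ be the exceptional curve over the node $\rho_1=\rho_2=\rho_3=0$. The surface is $\{\sum_{i\leq3}r_i^2/\rho_i=0\}\subset\PP(Q)\times\PP^2$, which has degree two over the exceptional plane $\PP^2$.

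For (c), let $\Gamma$ be the line $\rho_1=\rho_2=0$. The exceptional divisor is $\Gamma\times\PP^1$, with coordinate $\rho_1/\rho_2$ on $\PP^1$. Along $\Gamma$ we have $\rho_1/\rho_2=-r_1^2/r_2^2$, a function of degree two on $\PP(Q)$.

For (d), let $\Gamma\subset\PP(H/\langle r\rangle)$ be the exceptional conic over the node $\rho=r$. The exceptional divisor is $\PP(Q)\times\PP(H/Q)$. Over $r\in\PP(Q)$, our map is the projection of the conic from the general point $Q/\langle r\rangle$ of its plane, which has degree two.
\end{proof}

\subsection{A weighted projective model}
Let $V=Q^\perp\subset k^5$. It is the generic three-dimensional subspace containing $\one$, so its coordinate functions $v_i$ have the following properties.
\begin{enumerate}[label=(G\arabic*)]
\item Any three of the $v_i$ are linearly independent.
\item The forms $v_i-v_j$ with $i<j$ and the form $v_1+v_2-2v_4$ are pairwise nonproportional.
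\item The only point of $\PP(V)$ where four of the $v_i^2$ agree is $\one$.
\end{enumerate}
For (G3), note that four of the $v_i$ satisfy one linear relation, whose coefficients are general subject to having sum zero. No nonconstant vector of signs satisfies it.

Let $\bfP=\PP(1,1,1,2)$ over $k$, with coordinates $v\in V$ of weight one and $q$ of weight two. Define
\[
g_i=v_i^2-q,\qquad \Gamma^{\pm}_{ij}=\{v_i=\pm v_j,\ g_i=0\}\subset\bfP,\qquad \rho=g/v' .
\]
The blow-up of $\PP(H)_k$ along $\PP(Q)$ is $\{(\rho,\bar v)\in\PP(H)_k\times\PP(V/\langle\one\rangle)\mid\tr(\rho v)=0\}$. Consider its open subset $\Omega$ where the $v_i$ are distinct and $\tr(\rho v^2)\neq0$. By (L), on $\Omega$ the vector $\rho$ is proportional to $f(v)/v'$ for a unique monic quadratic polynomial $f$. Completing the square singles out a lift $v$ of $\bar v$ and a value of $q$. So our formula identifies $\{\prod_{i<j}(v_i-v_j)\neq0\}\subset\bfP$ with $\Omega$, and $k(\bfP)=L'$.

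If $\rho\notin\PP(Q)$ has nonzero coordinates and $(\rho,\bar v)$ is the point above it, then
\begin{equation}\label{eq:U}
\rho\in U\iff\tr(\rho v^2)\neq0.
\end{equation}
Indeed, the orthogonal complement of $Q$ for the form $\tr(a^2/\rho)$ on $k^5$ is $\rho V$. So $\rho\in U$ if and only if the form $\tr(\rho a^2)$ is nondegenerate on $V$. For this form $\one$ is isotropic and has orthogonal complement $\langle\one,v\rangle$, which gives \eqref{eq:U}.

\begin{proposition}\label{prop:weighted}
Every prime divisor of $\bfP$ other than the five surfaces $g_i=0$ is visible. So is the order along each of the twenty curves $\Gamma^\pm_{ij}$.
\end{proposition}

\begin{proof}
We match each valuation with one in Proposition~\ref{prop:P3}. A prime divisor that meets $\Omega$, and is not one of the $g_i=0$, is of type (a) or (d) by \eqref{eq:U}. The curve $\Gamma_{ij}^-$ meets $\Omega$, where it is the line $\rho_i=\rho_j=0$. This line is disjoint from $\PP(Q)$, so we get type (c).

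By symmetry, it remains to treat the divisor $v_1=v_2$ and the curve $\Gamma^+_{12}$. Along both, $\bar v$ is constant. Fix a representative $v^\circ$; by (G2), $v_2^\circ,\dots,v_5^\circ$ are distinct. Writing $v=v^\circ+\lambda\one$, we have $g_i=f(v_i^\circ)$ with $f(T)=(T+\lambda)^2-q$.

Along the divisor $v_1=v_2$, the polynomial $f$ is a general monic quadratic. So $\rho_1$ and $\rho_2$ have poles, while $\rho_3,\rho_4,\rho_5$ are regular and $[\rho_3:\rho_4:\rho_5]$ is a general point of $\PP^2$. Thus the divisor dominates the exceptional plane over the point $\rho_3=\rho_4=\rho_5=0$, and it is of type (b).

On the exceptional divisor over $\Gamma_{12}^+$ we have $f=(T-v_1^\circ)(T-b)$, and the functions $b$ and $\mu=g_1/(v_1-v_2)$ are algebraically independent. All the $\rho_i$ are regular there. Up to nonzero constants, $\rho_1$ equals $\mu$ and $\rho_i$ equals $v_i^\circ-b$ for $i=3,4,5$. So the exceptional divisor dominates the plane $\tr(\rho v^\circ)=0$. Since $v^\circ$ takes four values, this is not a coordinate plane and $\tr(\rho (v^\circ)^2)$ does not vanish identically on it. By \eqref{eq:U} it is of type (a).
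\end{proof}

\subsection{Three conics through a point}
Let $m=g_4/g_5$ and $K=k(m)$. Solving for $q$ gives
\[
q=\frac{v_4^2-mv_5^2}{1-m}.
\]
Hence the plane $\PP(V)_K$ is the generic fiber of $m$ on the blow-up of $\bfP$ along the ideal $(g_4,g_5)$. This ideal defines the reduced curve $\Gamma_{45}^+\cup\Gamma_{45}^-$. For $i=1,2,3$, the equation $g_i=0$ defines a conic $C_i\subset\PP(V)_K$ through $\one$, which is smooth by (G1).

The intersection $C_i\cap C_j$ is cut out on the two lines $v_i=\pm v_j$ by
\[
v_4^2-v_i^2=m\,(v_5^2-v_i^2).
\]
On the line $v_i=-v_j$ the two binary quadrics have no common zero, by (G3). Since $m$ is transcendental, we get two distinct geometric points. On the line $v_i=v_j$ their only common zero is $\one$, which is simple for both, so we get $\one$ and one further point. By B\'ezout's theorem, $C_i$ and $C_j$ meet transversally. The three points other than $\one$ are transcendental over $k$. They do not lie on the third conic, because the points with $v_1^2=v_2^2=v_3^2$ are defined over $k$.

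Let $S$ be the blow-up of $\PP(V)_K$ at these nine geometric points. Equivalently, we blow up the generic points of the six curves $\Gamma^\pm_{ij}$ with $i,j\leq3$. Denote the exceptional divisors by $E^{\pm}_{ij}$, so that $E^+_{ij}$ has one geometric component and $E^-_{ij}$ has two. We keep the notation $C_i$ for the strict transforms, and put $C=C_1+C_2+C_3$. Then
\begin{equation}\label{eq:C}
C_i^2=-2,\qquad C_i\cdot C_j=1\ \ (i\neq j),\qquad C\cdot C_i=0,\qquad C\sim-2K_S .
\end{equation}
By Proposition~\ref{prop:weighted}, \emph{every prime divisor of $S^\circ=S\setminus C$ is visible}.

\begin{lemma}\label{lem:nontorsion}
The line bundle $\cO_S(C)|_C$ is trivial. The divisor $D=2E_{12}^+-E_{12}^-$ has degree zero on each $C_i$, and $\cO_S(D)|_C$ has infinite order.
\end{lemma}

\begin{proof}
By \eqref{eq:C}, the reduced connected curve $C$ has arithmetic genus one, and $\omega_C\cong\cO_S(-K_S)|_C$ has degree zero on each component. A nonzero section of $\omega_C$ therefore vanishes nowhere. So $\cO_S(C)|_C\cong\omega_C^{\otimes2}$ is trivial.

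Put $p=(v_4-mv_5)/(1-m)$ and $\xi_i=v_i-p$. The $\xi_i$ are linear forms on $V/\langle\one\rangle$, which we identify with the affine chart $p=1$, with origin $\one$. On this chart $\xi_4=m\xi_5$ and $q=1-m\xi_5^2$, so $C_i$ has the equation
\begin{equation}\label{eq:conic}
\xi_i(2+\xi_i)=-m\xi_5^2 .
\end{equation}
Its tangent line at $\one$ is $\xi_i=0$. Hence $D|_{C_i}$ is the divisor of the function $\varphi_i$, where
\[
\varphi_i=\frac{(v_1-v_2)^2}{\xi_i\,(v_1+v_2)}\quad(i=1,2),\qquad\varphi_3=1 .
\]
In particular, $D\cdot C_i=0$.

At $m=0$ the forms $\xi_1,\xi_2,\xi_3,\xi_5$ specialize to the $v_i-v_4$, which are pairwise nonproportional. So we can choose tangent vectors $\tau_i$ to $C_i$ at $\one$ that are regular and nonzero at $m=0$ and satisfy $\tau_1+\tau_2+\tau_3=0$. Suppose that $aD|_C$ is principal for some $a>0$. Then some unit of $\cO_{S,\one}$ restricts on each $C_i$ to a constant multiple of $\varphi_i^a$. Its logarithmic differential at $\one$ is a linear form, so the element
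\[
\sigma=\sum_{i=1}^3 d\log\varphi_i(\tau_i)\in K
\]
must vanish. We show that it does not.

Write $\xi_1-\xi_2=\alpha\xi_5+\beta\xi_1$, where $\alpha,\beta\in K$ are regular at $m=0$ and $\alpha(0)\neq0$. By \eqref{eq:conic}, on $C_1$ we have
\[
\varphi_1=-\frac1m\left(\alpha-\frac{m\beta\xi_5}{2+\xi_1}\right)^2\frac{2+\xi_1}{2+\xi_1+\xi_2},
\qquad\text{so}\qquad
d\log\varphi_1(\tau_1)=-\frac{m\beta}{\alpha}\,\xi_5(\tau_1)-\frac{\xi_2(\tau_1)}{2}.
\]
The same computation applies to $C_2$. Thus $\sigma$ is regular at $m=0$, and since $\xi_i(\tau_i)=0$, its value there is
\[
-\tfrac12\bigl(\xi_2(\tau_1)+\xi_1(\tau_2)\bigr)=\tfrac12(\xi_1+\xi_2)(\tau_3).
\]
At $m=0$ the vector $\tau_3$ spans the kernel of $v_3-v_4$, and $\xi_1+\xi_2=v_1+v_2-2v_4$. The value is nonzero by (G2).
\end{proof}

\begin{theorem}[Theorem~\ref{thm:main}.(ii)]
If $d\geq2$ and $n\geq6$, then $X_{d,n}$ is not a Mori dream space.
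\end{theorem}

\begin{proof}
By Lemma~\ref{lem:monotone} it suffices to treat $X_{2,6}$. Suppose that it is a MDS. By Lemma~\ref{lem:criterion}, the effective cone in $\Cl(S^\circ)_\QQ=\Pic(S)_\QQ/\langle C_1,C_2,C_3\rangle$ is finitely generated, and hence closed.

Let $D$ be as in Lemma~\ref{lem:nontorsion}, let $A$ be ample on $S$, and let $\varepsilon>0$ be rational. Since $D\cdot C=C^2=0$, the divisor $D+\varepsilon A+jC$ has positive square and positive degree on $A$ for $j\gg0$, so it is big. Thus the class of $D+\varepsilon A$ on $S^\circ$ lies in the effective cone, and by closedness so does that of $D$. This means that
\[
aD\sim G+b_1C_1+b_2C_2+b_3C_3
\]
for integers $a>0$ and $b_i$, and an effective divisor $G$ containing no $C_i$. Intersecting with $C$ gives $G\cdot C=0$, so $G$ is disjoint from $C$. Intersecting with each $C_i$ then gives $b_1=b_2=b_3$. Therefore $\cO_S(aD)|_C\cong\cO_S(b_1C)|_C$, which contradicts Lemma~\ref{lem:nontorsion}.
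\end{proof}

\section{Mori dream space property for seven points on the line}\label{sec:seven}

In this section we prove Theorem~\ref{thm:main}.(iii) without using \cite{Bra}, and we deduce Corollary~\ref{cor:main}. Denote the six light points of $X_{1,7}$ by $z_1,\dots,z_5,\zeta$. By (L), the formula
\begin{equation}\label{eq:residue}
r=z\,(z-\zeta\one)/z'
\end{equation}
defines a birational map $X_{1,7}\dashrightarrow\cK$ over $Y$. The $r_i$ are the residues of the differential $T(T-\zeta)\,dT/\prod_i(T-z_i)$. So for $X_{1,7}$ we have $L=K_0(\Sigma)$.

\begin{lemma}\label{lem:seven}
Every prime divisor of $\Sigma$, other than the ten lines $\rho_i=\rho_j=0$, is visible on $X_{1,7}$.
\end{lemma}

\begin{proof}
Let $\Gamma$ be the corresponding prime divisor of $\cK$. If it dominates $Y$, then it is a closed point of the projective $\zeta$-line over $\CC(Y)$. It is then a divisor of the torus of $X_{1,7}$ or one of the toric divisors $\zeta=0,\infty$.

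Otherwise, $\Gamma$ is the preimage of a prime divisor $D\subset Y$. We cannot have $D=D_I$ with $|I|=1$ or $4$, because there $\Pi(z)$ contains a coordinate vector. If $D=\{z_i=z_j\}$, then exactly the coordinates $i$ and $j$ of $\rho=\ell^2z'$ vanish on $\Gamma$, so $\Gamma$ is one of the excluded lines.

In the remaining cases it suffices to find a prime divisor of $X_{1,7}$ dominating $D$, on whose fibers over $D$ the point $r$ is nonconstant. Such a divisor dominates $\Gamma$, and so has the same valuation. If $D$ comes from a divisor of $\TT$, take its preimage in the torus of $X_{1,7}$. If $D=D_{\{1,2\}}$ or $D_{\{3,4,5\}}$, take the toric divisor reached by multiplying $z_1$ and $z_2$ by $\varepsilon$ or $\varepsilon^{-1}$ and letting $\varepsilon\to0$. On it, $r_3/r_4$ is $(z_3-\zeta)/(z_4-\zeta)$ times a nonzero function on $D$. The other $D_I$ are symmetric to these. If $D=E$, take the exceptional divisor of $X_{1,7}$. Writing $z=\one+\varepsilon a$ and $\zeta=1+\varepsilon b$, the limit of \eqref{eq:residue} is $(a-b\one)/a'$, which varies with $b$.
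\end{proof}

\begin{lemma}\label{lem:biquadratic}
Consider the curves of bidegree $(2,2)$ in $\PP^1\times\PP^1$ given by
\[
\alpha_0+\alpha_1u+\alpha_2u^{-1}+\alpha_3t+\alpha_4t^{-1}=0.
\]
The generic one is smooth of genus one, and the difference of its points $(0,\infty)$ and $(0,0)$ has infinite order.
\end{lemma}

\begin{proof}
It is enough to find one member with these properties. On a complex elliptic curve $A$, choose a point $\eta$ of order two and a point $P$ of infinite order. Let $u$ and $t$ be functions with
\[
\dv u=[0]+[P]-[\eta]-[P+\eta],\qquad \dv t=[0]+[P+\eta]-[\eta]-[P],
\]
scaled so that translation by $\eta$ inverts both. The functions $1$, $u+u^{-1}$ and $t+t^{-1}$ descend to $A/\langle\eta\rangle$, where their poles are bounded by $[0]+[P]$. So they are linearly dependent. The functions $u$ and $t$ have degree two and different covering involutions, so $(u,t)$ maps $A$ birationally onto a member of our family. This member has arithmetic and geometric genus one, hence is smooth. The two points in question are $P$ and $0$.
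\end{proof}

\begin{theorem}[Theorem~\ref{thm:main}.(iii)]
If $n\geq7$, then $X_{1,n}$ is not a Mori dream space.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:monotone} we may take $n=7$. Put $a_i=r_i^2$, and define functions on $\Sigma$ by
\[
c=\frac{\rho_1(\rho_2+\rho_3)}{\rho_4\rho_5},\qquad u=\frac{\rho_3}{\rho_2},\qquad t=1+\frac{\rho_2+\rho_3}{\rho_4}.
\]
Along the line $\rho_i=\rho_j=0$ we have $\rho_i/\rho_j=-a_i/a_j$. It follows that $c$ is constant on each of the ten lines, with value $0$, $\infty$, $a_1/a_4$ or $a_1/a_5$.

With $\rho_4=1$, the equation $\tr\rho=0$ gives
\[
\rho_1=-\frac{ct}{c+t-1},\qquad\rho_2=\frac{t-1}{1+u},\qquad\rho_3=u\rho_2,\qquad\rho_5=-\frac{t(t-1)}{c+t-1}.
\]
Substitute these into $(t-1)\sum_i a_i/\rho_i=0$. We find that $L$ is the function field of the curve $\cE$ over $K_0(c)$ of the form in Lemma~\ref{lem:biquadratic}, with
\[
\alpha_1=a_2,\qquad\alpha_2=a_3,\qquad\alpha_3=a_4-\frac{a_1}{c},\qquad\alpha_4=(c-1)\Bigl(\frac{a_1}{c}-a_5\Bigr),
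\]
and $\alpha_0=\gamma-2r_2r_3$, where $\gamma=(r_2+r_3)^2-a_1-a_4-a_5+2a_1/c$.

Up to rescaling $u$ and $t$, such a curve depends geometrically only on $[\alpha_0^2:\alpha_1\alpha_2:\alpha_3\alpha_4]\in\PP^2$. Our parameters dominate this plane. Indeed, $\alpha_3\alpha_4/\gamma^2$ varies with $c$, and $r_2r_3$ can be varied while $\gamma$ and $\alpha_3\alpha_4$ stay fixed. By Lemma~\ref{lem:biquadratic}, $\cE$ is a smooth curve of genus one and $\dim\Pic(\cE)_\QQ\geq2$. Its effective cone consists of zero and the classes of positive degree, so it is not finitely generated.

Let $\Sigma'\to\Sigma$ be a sequence of point blow-ups that makes $c$ a morphism, so that its generic fiber is $\cE$. The canonical divisor of $\Sigma'$ is effective, its support is the whole exceptional locus, and it has degree zero on $\cE$. So no exceptional curve meets $\cE$. Hence every closed point of $\cE$ is a prime divisor of $\Sigma$ on which $c$ is nonconstant, and it is visible by Lemma~\ref{lem:seven}. By Lemma~\ref{lem:criterion}, $X_{1,7}$ is not a MDS.
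\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \cite[Theorem~1.2 and Section~4.3]{GGGR}, the Cox ring of $\Bl_e\overline{P}^{LM}_{d,n+d}$ is finitely generated if and only if that of $X_{d,n}$ is. This gives the first claim. The space $T^{\mathcal{A}}_{d,n}$ is the blow-up of $\PP^{dN-1}$ along the product of the ideals of the collision loci of total weight greater than one \cite{GR}. For the weights in the statement, these loci include $\Lambda_\delta$ and all the $\Lambda_I$, so $T^{\mathcal{A}}_{d,n}$ surjects onto $X_{d,n}$. A smooth projective image of a MDS is a MDS \cite[Theorem~1.1]{Oka}, and the second claim follows.
\end{proof}

\end{document}
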